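\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\pt}{\mathrm{pt}}
\DeclareMathOperator{\Part}{Part}
\DeclareMathOperator{\Sq}{Sq}

\begin{document}

\title{A triangular expansion for $PGL_2$-equivariant strata in $(\PP^1)^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Spink and Tseng describing the integral Chow ring of $[(\PP^1)^n/PGL_2]$, including its presentation by diagonals, its basis of incidence strata, and the linear relations among all strata. Placing one point at infinity gives the ring a monomial basis in which every stratum has coefficients $0$ and $1$. The strata in the Spink--Tseng basis then form a unitriangular matrix.
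\end{abstract}

\maketitle

\section{Introduction}

We consider the integral equivariant Chow ring
$$R^\bullet:=A^\bullet_{PGL_2}((\PP^1)^n)$$
of $n$ ordered points on a line, where the points may collide. Spink and Tseng \cite{ST} described this ring completely in terms of incidence strata. We give a simpler proof of their description, over $\ZZ$ and in every characteristic. Theorems \ref{ringintro}, \ref{basisintro} and \ref{relationsintro} below are theirs, and carry the same numbers in the arXiv version of \cite{ST}. Their results on unordered points are not treated here.

\subsection{The ring and its strata}

For a partition $P$ of $[n]=\{1,\ldots,n\}$, the stratum $\Delta_P\subset(\PP^1)^n$ consists of the tuples that are constant on each part of $P$. We write $\Delta_{i,j}=\Delta_{j,i}$ for the divisor on which points $i$ and $j$ agree, and use the same symbols for the classes of these loci.

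\begin{thm}\label{ringintro}
Let $n\ge1$.
\begin{enumerate}
\item (Theorem \ref{presentation}) If $n\ge 3$, then $R^\bullet$ is the commutative ring with generators $\Delta_{i,j}$ and the following defining relations, in which the indices are distinct:
\begin{enumerate}
\item $\Delta_{i,j}+\Delta_{k,l}=\Delta_{i,k}+\Delta_{j,l}$, \hfill (square relations)
\item $\Delta_{i,j}\Delta_{i,k}=\Delta_{i,j}\Delta_{j,k}$. \hfill (diagonal relations)
\end{enumerate}
\item (Corollary \ref{rank}) Each $R^k$ is free abelian of rank $\binom nk+\binom n{k-2}+\binom n{k-4}+\cdots$.
\item (Theorem \ref{GL}) Let $c_1,c_2$ be the Chern classes of the standard representation of $GL_2$, and let $H_i$ be the hyperplane class of the $i$th factor. The natural map
$$R^\bullet\to A^\bullet_{GL_2}((\PP^1)^n)=\ZZ[c_1,c_2,H_1,\ldots,H_n]/(H_i^2+c_1H_i+c_2)_{i\in[n]}$$
is injective and sends $\Delta_{i,j}$ to $H_i+H_j+c_1$. Its image is the subring generated by these classes and the classes $2H_i+c_1$.
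\item (Proposition \ref{ring}) Over $\CC$, the cycle map $R^\bullet\to H^\bullet_{PGL_2}((\PP^1)^n;\ZZ)$ is an isomorphism.
\end{enumerate}
\end{thm}

\begin{defn}
List the parts $A_1,\ldots,A_d$ of a partition of $[n]$ in increasing order of their least elements. For $d\ge2$, the partition is \emph{good} if $A_1\cup A_2$ is an initial segment of $[n]$ and every other part is an interval.
\end{defn}

\begin{thm}[Theorem \ref{low} and Corollary \ref{high}]\label{basisintro}
Let $n\ge3$.
\begin{enumerate}
\item For $k\le n-2$, the strata of the good partitions with $n-k$ parts form a $\ZZ$-basis of $R^k$.
\item For $k>n-2$, choose for each partition $P$ with $|P|\le2$ parts two distinct elements $i_P,j_P$ of a common part. The classes $\Delta_{i_P,j_P}^{\,k-n+|P|}\Delta_P$ form a $\ZZ$-basis of $R^k$.
\end{enumerate}
\end{thm}

\begin{defn}
Write $\Part(d,n)$ for the set of partitions of $[n]$ with $d$ parts, and $P_{i,j}$ for the result of joining the parts of $i$ and $j$ in $P$. The subgroup $\Sq(d,n)\subset\ZZ^{\Part(d,n)}$ is spanned by the elements
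$$P_{i,j}-P_{j,k}+P_{k,l}-P_{l,i},$$
where $i,j,k,l$ lie in four different parts of some $P\in\Part(d+1,n)$.
\end{defn}

\begin{thm}[Theorem \ref{relations}]\label{relationsintro}
For $d\ge2$, the assignment $P\mapsto\Delta_P$ induces an isomorphism $\ZZ^{\Part(d,n)}/\Sq(d,n)\cong R^{n-d}$.
\end{thm}

\subsection{The triangular expansion}

Let $\psi$ be the cotangent class at the first point, and let $x_i=\Delta_{1,i}$. Moving the first point to $\infty$ reduces $PGL_2$ to $\Gm$ and shows that
$$R^\bullet=\ZZ[\psi,x_2,\ldots,x_n]/(x_i^2+\psi x_i),\qquad \Delta_{i,j}=x_i+x_j+\psi.$$
Parts (1) and (3) of Theorem \ref{ringintro} are then linear changes of variables.

The monomials of degree $n-d$ that are squarefree in the $x_i$ form a basis of $R^{n-d}$. We index them as $m_C$, where $C\subset\{2,\ldots,n\}$ records the variables that are absent. For any partition with $d$ parts, Proposition \ref{expansion} gives
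$$\Delta_P=\sum_C m_C,$$
summed over the sets $C$ that miss $A_1$ and meet every other part. For a suitable ordering of the monomials, each one is the first term of exactly one good stratum. This proves that the good strata form a basis.

\subsubsection{Relation to the original proof}

Spink and Tseng obtain the injection in Theorem \ref{ringintro} by comparing several quotient stacks \cite[Theorem 3.3]{ST}. They then prove the presentation and the basis together, by matching spanning sets against ranks. This takes a rank computation, three inductive rewriting procedures, and a binomial identity for the number of good partitions \cite[Lemmas 5.4, 5.7, 5.12, 5.13, 5.15]{ST}.

Here the presentation and the basis are proved independently of each other and of the comparison with $GL_2$. Neither proof uses a rewriting procedure or a count. A single rewriting step remains, and it is needed only for Theorem \ref{relationsintro}.

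That step is the move of \cite[Lemma 5.12]{ST}, applied to an interval instead of one element. We also borrow the subtraction that computes a small diagonal in \cite[Proposition 4.1]{ST}, and the products in Corollary \ref{high} are close to those in \cite[Lemma 5.15]{ST}. All of these are proved below, and no result of \cite{ST} is assumed.

\subsubsection{Relation to other computations of the ring}

We claim no novelty for the description of $R^\bullet$ by $\psi$ and the $x_i$. The device of singling out one point and passing to a maximal torus was used by Hausmann and Knutson for polygon spaces, where it produces the same quadratic relations \cite[Sections 5 and 6]{HK}. Equivalent generators occur inside the proof of \cite[Theorem 3.3]{ST}. Franzen and Reineke computed $R^\bullet\otimes\mathbb{Q}$ using quivers \cite[Section 4]{FR}. Cela and Landi give an integral presentation, starting from the case $n=1$ and excising the diagonal of $\PP^1\times\PP^1$ \cite[Lemma 3.8]{CL}.

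Our contribution is the direct passage from this description to the three theorems, and in particular the triangularity. We know of no earlier proof of Theorems \ref{basisintro} and \ref{relationsintro} other than the one in \cite{ST}.

\section{Background and conventions}

\noindent Conventions:
\begin{enumerate}
\item We work over an algebraically closed field, with no condition on its characteristic.
\item $\PP(E)$ is the bundle of lines in $E$, and $\PP^1=\PP(V)$ for the standard representation $V$ of $GL_2$.
\item $N=\{2,\ldots,n\}$, and $x_S=\prod_{i\in S}x_i$.
\item Parts of a partition are always listed by least element, so $1\in A_1$.
\end{enumerate}

\subsection{Equivariant Chow rings}

For a linear algebraic group $G$ acting on a smooth variety $X$, the group $A^k_G(X)$ is $A^k(X\times^GU)$. Here $U$ is an open subset of a representation, with free action and with complement of codimension greater than $k$ \cite{EG}. The following facts are standard.

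\begin{enumerate}
\item[(F1)] The divisor of a nonzero invariant rational section of an equivariant line bundle represents its first Chern class. The class of a transverse intersection of smooth invariant subvarieties is the product of their classes.
\item[(F2)] $A^\bullet_{\Gm}(\pt)$ is the polynomial ring on the first Chern class of a character of weight $\pm1$, and $A^\bullet_{GL_2}(\pt)=\ZZ[c_1,c_2]$ \cite[Section 3]{EG}.
\item[(F3)] For an equivariant bundle $E$ of rank two on $X$, and $H=c_1(\OO(1))$,
$$A^\bullet_G(\PP(E))=A^\bullet_G(X)[H]/(H^2+c_1(E)H+c_2(E)).$$
This is the projective bundle theorem \cite[Theorem 9.6]{EH}.
\item[(F4)] If $\sigma\subset\PP(E)$ is an invariant section, then $A^\bullet_G(X)\to A^\bullet_G(\PP(E)\setminus\sigma)$ is an isomorphism. Indeed, $1$ and $[\sigma]$ form a basis over $A^\bullet_G(X)$ in (F3), and excision \cite[Proposition 1.8]{Fulton} kills exactly the multiples of $[\sigma]$.
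\end{enumerate}
Over $\CC$, the statements (F2)--(F4) also hold in integral equivariant cohomology, compatibly with the cycle map.

\section{The $PGL_2$ and $GL_2$-equivariant rings}

In this section we prove Theorem \ref{ringintro}. Let $\psi\in R^1$ be the first Chern class of the cotangent bundle of the first factor. Put $x_i=\Delta_{1,i}$ for $i\in N$, and put $x_1=-\psi$.

\begin{prop}\label{ring}
For $n\ge1$ we have
$$R^\bullet=\ZZ[\psi,x_2,\ldots,x_n]/(x_i(x_i+\psi))_{i\in N},$$
with $\ZZ[\psi]$-basis $\{x_S\mid S\subset N\}$. For distinct $i,j\in[n]$,
\begin{equation}\label{divisor}
\Delta_{i,j}=x_i+x_j+\psi.
\end{equation}
Over $\CC$, the cycle map on $R^\bullet$ is an isomorphism.
\end{prop}

\begin{proof}
Let $B=\{z\mapsto az+b\}$ be the stabilizer of $\infty$ in $PGL_2$, let $T=\{z\mapsto az\}$, and let $Y=\{\infty\}\times(\PP^1)^{n-1}$. Both restriction maps
\begin{equation}\label{restrict}
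R^\bullet\to A^\bullet_B(Y)\to A^\bullet_T(Y)
\end{equation}
are isomorphisms. For the first, $(\PP^1)^n=PGL_2\times^BY$, so the two rings are computed by the same space $Y\times^BU$. For the second, $Y\times^TU\to Y\times^BU$ is the bundle with fiber $B/T=\PP^1\setminus\{\infty\}$. The action of $B$ on $\PP^1$ lifts to $V$ through the matrices $\left(\begin{smallmatrix}a&b\\0&1\end{smallmatrix}\right)$, so (F4) applies.

We now compute on $Y$, with coordinates $z_2,\ldots,z_n$. The class $\psi$ comes from the cotangent line $L$ at $\infty$, so $A^\bullet_T(\pt)=\ZZ[\psi]$ by (F2). The class $x_i=[z_i=\infty]$ differs from the $i$th hyperplane class by a multiple of $\psi$. By (F3), the $x_S$ therefore form a $\ZZ[\psi]$-basis.

Let $\omega=d(1/z)|_\infty\in L$. For distinct $i,j\in N$, the rational sections $z_i\omega$ and $(z_i-z_j)\omega$ of $L\otimes\OO_Y$ are $T$-invariant. Taking their divisors gives
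$$\psi=[z_i=0]-x_i,\qquad \psi=\Delta_{i,j}-x_i-x_j.$$
The second equation is \eqref{divisor}, which holds by definition when one index is $1$. The first gives $x_i(x_i+\psi)=0$, since the loci $z_i=0$ and $z_i=\infty$ are disjoint. These relations reduce every polynomial to a combination of the basis elements $x_S$, so they generate all relations.

Over $\CC$, the maps \eqref{restrict} are isomorphisms in cohomology for the same reasons, and the cycle map on $A^\bullet_T(Y)$ is an isomorphism by (F2) and (F3).
\end{proof}

\begin{cor}\label{rank}
The group $R^k$ is free of rank $\binom nk+\binom n{k-2}+\cdots$.
\end{cor}

\begin{proof}
The basis $\{\psi^{k-|S|}x_S\mid S\subset N,\ |S|\le k\}$ has $\binom{n-1}{k}+\binom{n-1}{k-1}+\cdots$ elements. Add consecutive terms in pairs.
\end{proof}

\begin{thm}\label{presentation}
Let $n\ge3$, and let $\widetilde R$ be the commutative ring on symbols $D_{i,j}=D_{j,i}$, for $i\ne j$, modulo the square and diagonal relations. Then $D_{i,j}\mapsto\Delta_{i,j}$ defines an isomorphism $f\colon\widetilde R\to R^\bullet$.
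\end{thm}

\begin{proof}
By \eqref{divisor}, the square relations hold in $R^\bullet$, and
$$\Delta_{i,j}(\Delta_{i,k}-\Delta_{j,k})=(x_i+x_j+\psi)(x_i-x_j)=x_i(x_i+\psi)-x_j(x_j+\psi)=0.$$
So $f$ is well defined.

For distinct $i,j\in N$, consider $\Psi=D_{i,j}-D_{1,i}-D_{1,j}\in\widetilde R$. A square relation says that $\Psi$ is unchanged when one of $i,j$ is replaced, so $\Psi$ does not depend on the pair. A diagonal relation gives
$$D_{1,i}(D_{1,i}+\Psi)=D_{1,i}(D_{i,j}-D_{1,j})=0.$$
Hence $\psi\mapsto\Psi$, $x_i\mapsto D_{1,i}$ defines a homomorphism $R^\bullet\to\widetilde R$. It is inverse to $f$ on the generators of both rings, by \eqref{divisor}.
\end{proof}

\begin{thm}\label{GL}
For $n\ge1$, the natural map identifies $A^\bullet_{GL_2}((\PP^1)^n)$ with the polynomial ring $R^\bullet[H_1]$. It sends $\Delta_{i,j}$ to $H_i+H_j+c_1$, and the image of $R^\bullet$ is generated by the classes $H_i+H_j+c_1$ for $i,j\in[n]$, with $i=j$ allowed.
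\end{thm}

\begin{proof}
The tangent bundle of $\PP^1$ is $\OO(2)\otimes\det V$, and the diagonal of $\PP^1\times\PP^1$ is the zero scheme of the wedge product $\OO(-1,-1)\to\det V$. Thus
$$\psi\mapsto-(2H_1+c_1),\qquad x_i\mapsto H_1+H_i+c_1.$$
By (F2) and (F3), the target has the presentation in Theorem \ref{ringintro}(3). Use the relation for $H_1$ to eliminate $c_2$. The other relations become
$$(H_1+H_i+c_1)(H_i-H_1)=0\qquad(i\in N).$$
The invertible change of variables $c_1=-\psi-2H_1$, $H_i=H_1+x_i+\psi$ turns these into $x_i(x_i+\psi)=0$, leaving $H_1$ free. This proves the first statement. The rest follows because $x_i+x_j+\psi\mapsto H_i+H_j+c_1$ for all $i,j\in[n]$, and the elements $x_i+x_j+\psi$ include $-\psi,x_2,\ldots,x_n$.
\end{proof}

\section{Formula for the strata}

Fix $1\le d\le n$. By Proposition \ref{ring}, the group $R^{n-d}$ has the basis
$$m_C:=\psi^{|C|-d+1}x_{N\setminus C}\qquad(C\subset N,\ |C|\ge d-1).$$

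\begin{prop}\label{expansion}
For every partition $P=\{A_1,\ldots,A_d\}$ of $[n]$, the class $\Delta_P$ is the sum of the $m_C$ over all $C\subset N$ that miss $A_1$ and meet each of $A_2,\ldots,A_d$.
\end{prop}

\begin{proof}
For each part $A$, let $a=\min A$ and $\Delta_A=\prod_{i\in A\setminus\{a\}}\Delta_{a,i}$. By transversality, $\Delta_P=\Delta_{A_1}\cdots\Delta_{A_d}$. The first factor is $x_{A_1\setminus\{1\}}$.

For any other part $A$, the relation $x_a(x_a+\psi)=0$ and \eqref{divisor} give $x_a\Delta_{a,i}=x_ax_i$ and $(x_a+\psi)\Delta_{a,i}=(x_a+\psi)(x_i+\psi)$. Hence
$$x_a\Delta_A=\prod_{i\in A}x_i,\qquad (x_a+\psi)\Delta_A=\prod_{i\in A}(x_i+\psi).$$
Subtract, and cancel $\psi$, which is allowed because $R^\bullet$ is free over $\ZZ[\psi]$. We get
$$\Delta_A=\sum_{\emptyset\ne C\subset A}\psi^{|C|-1}x_{A\setminus C}.$$
Multiplying over the parts gives the formula.
\end{proof}

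\section{Bases and relations for strata in $[(\PP^1)^n/PGL_2]$}

In this section we prove Theorems \ref{basisintro} and \ref{relationsintro}.

\subsection{The basis}

\begin{thm}\label{low}
For $2\le d\le n$, the strata of the good partitions with $d$ parts are obtained from the $m_C$ by a unitriangular matrix of zeros and ones. In particular, they form a $\ZZ$-basis of $R^{n-d}$.
\end{thm}

\begin{proof}
To a good partition $P$ attach the set
$$C_P=A_2\cup\{\min A_3,\ldots,\min A_d\}.$$
Every $C\subset N$ with $|C|\ge d-1$ equals $C_P$ for exactly one good $P$. Namely, the $d-2$ largest elements of $C$ are the left endpoints of consecutive intervals $A_3,\ldots,A_d$ ending at $n$, the other elements of $C$ form $A_2$, and the rest of $[n]$ is $A_1$.

Let $s(C)$ be the sum of the $d-2$ largest elements of $C$. Order the sets $C$ by increasing $s(C)$, then by decreasing size, and break any remaining ties arbitrarily. We claim that $m_{C_P}$, which occurs in $\Delta_P$ by Proposition \ref{expansion}, is its first term. If $m_C$ occurs in $\Delta_P$, then $C$ meets $A_3,\ldots,A_d$, so
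$$s(C)\ \ge\ \sum_{j=3}^d\max(C\cap A_j)\ \ge\ \sum_{j=3}^d\min A_j\ =\ s(C_P).$$
If equality holds throughout, then $C\cap A_j=\{\min A_j\}$ for all $j\ge3$. Since $C$ misses $A_1$, this forces $C\subset C_P$. So either $C=C_P$ or $C$ comes after $C_P$.
\end{proof}

\begin{cor}\label{high}
For $n\ge3$ and $k>n-2$, the classes in Theorem \ref{basisintro}(2) form a $\ZZ$-basis of $R^k$.
\end{cor}

\begin{proof}
Put $r=k-n+2$ and $\delta=\Delta_{\{[n]\}}=x_N$. We have $x_i\delta=-\psi\delta$ for all $i$. So the degree $k$ part of the ideal $(\delta)$ is generated by $\psi^{r-1}\delta=\pm\Delta_{i,j}^{r-1}\delta$, for any $i\ne j$. The monomial basis gives
$$R^k=\psi^rR^{n-2}\oplus\ZZ\,\psi^{r-1}\delta.$$
By Theorem \ref{low}, the classes $\psi^r\Delta_P$ with $P=\{A_1,A_2\}$ therefore form a basis of $R^k$ modulo $(\delta)$.

For such a $P$, we have $x_i\Delta_P=-\psi\Delta_P$ when $i\in A_1$, since then $i=1$ or $x_i$ divides $\Delta_P$. When $i\in A_2$, transversality gives $x_i\Delta_P=\delta$. If $i,j$ share a part, \eqref{divisor} now shows that $\Delta_{i,j}\Delta_P\equiv\pm\psi\Delta_P$ modulo $(\delta)$. Hence $\Delta_{i,j}^r\Delta_P\equiv\pm\psi^r\Delta_P$, and the result follows.
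\end{proof}

\subsection{The linear relations}

\begin{thm}\label{relations}
For $d\ge2$, the map $\ZZ^{\Part(d,n)}\to R^{n-d}$, $P\mapsto\Delta_P$, is surjective with kernel $\Sq(d,n)$.
\end{thm}

\begin{proof}
Both groups vanish if $d>n$, so assume $d\le n$. When $i,j$ lie in different parts of $P$, transversality gives $\Delta_{P_{i,j}}=\Delta_{i,j}\Delta_P$. The square relations thus put $\Sq(d,n)$ in the kernel. By Theorem \ref{low}, it remains to write each $Q\in\Part(d,n)$ as an integer combination of good partitions modulo $\Sq(d,n)$.

Call $t$ a \emph{return} of $Q$ if the part of $t$ contains a smaller element but does not contain $t-1$. If there is no return, all parts are intervals and $Q$ is good. Otherwise we induct on the largest return $t$.

Each element after $t$ begins a new part or shares a part with its predecessor. So $\{t,\ldots,n\}$ consists of an interval $I$ inside the part of $t$, followed by zero or more intervals that are entire parts. The parts other than these later intervals cover the initial segment $[t-1]\cup I$, and they include the two different parts of $t$ and $t-1$. If there is no third one, $Q$ is good.

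Otherwise choose $j<t$ in a third one, and choose $i<t$ in the part of $t$. Let $P$ be obtained from $Q$ by making $I$ a separate part. Then $i,t,t-1,j$ lie in four different parts of $P$, so
$$Q=P_{i,t}\equiv P_{t,t-1}-P_{t-1,j}+P_{j,i}\pmod{\Sq(d,n)}.$$
In each partition on the right, $I$ is either a part or is attached to $t-1$, and the later intervals are still parts. All their returns are therefore smaller than $t$, which completes the induction.
\end{proof}

\subsection{Algorithm and examples}

Theorem \ref{low} also computes the coordinates of a class of degree at most $n-2$. Expand the class in the $m_C$, subtract the multiple of a good stratum that cancels its first term, and repeat. In the examples we separate the parts of a partition by bars.

\begin{exmp}
For $n=4$ and $d=3$, the matrix is
$$\begin{array}{c|cccc}
 & m_{23}=x_4 & m_{234}=\psi & m_{24}=x_3 & m_{34}=x_2\\ \hline
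\Delta_{1|2|34} & 1&1&1&0\\
\Delta_{1|23|4} & 0&1&1&1\\
\Delta_{13|2|4} & 0&0&1&0\\
\Delta_{12|3|4} & 0&0&0&1
\end{array}$$
Applied to $\Delta_{14|2|3}=m_{23}$, the procedure returns $\Delta_{1|2|34}-\Delta_{1|23|4}+\Delta_{12|3|4}$, recovering a square relation.
\end{exmp}

\begin{exmp}
For $d=2$, Proposition \ref{expansion} reads $\Delta_{\{A_1,A_2\}}=\sum_{\emptyset\ne C\subset A_2}m_C$. Inclusion--exclusion inverts it:
$$m_C=\sum_{\emptyset\ne A\subset C}(-1)^{|C\setminus A|}\Delta_{\{[n]\setminus A,\,A\}}.$$
Taking $n=4$ and $C=N$ gives
$$\psi^2=\Delta_{123|4}+\Delta_{124|3}+\Delta_{134|2}+\Delta_{1|234}-\Delta_{12|34}-\Delta_{13|24}-\Delta_{14|23}.$$
The class $\psi^2$ vanishes once the group action is forgotten. This accounts for the additional non-equivariant relation recorded in \cite[Section 1.1]{ST}.
\end{exmp}

\end{document}
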